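# The sharp stability threshold for a rectangular vortex patch on the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beichman and Denisov proved that the vortex patch $\{|x|<L\}$ on $\mathbb R\times\mathbb T$ is a stable solution of the Euler equation when $L$ is sufficiently large. We prove that it is nonlinearly stable if and only if $L>L_c$, where $L_c=0.6392\ldots$ solves $2L=1+e^{-2L}$. In particular, the critical patch is unstable although it has no exponentially growing mode. We determine the escape time, and the amplitude needed to destabilize a slightly supercritical patch. We also show that the Beichman–Denisov theorem in its original form, which assumes only closeness of energies, holds exactly above a second and strictly larger threshold $L_*\in(0.7,0.9)$.

## 1. Introduction

### 1.1. Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $S=\mathbb R\times\mathbb T$, with points $z=(x,y)$. We write $\langle\cdot\rangle$ for the mean in $y$, and $\langle\cdot\rangle'$ for the mean in a second variable $y'$. Integrals, convolutions and norms on $S$ use the measure $dx\,dy/2\pi$. The Euler equation is

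$$\partial_t\omega+\{\psi,\omega\}=0,\qquad \psi=G*\omega,\qquad \{f,g\}=f_xg_y-f_yg_x,$$

where

$$G(x,y)=\tfrac12\log(2\cosh x-2\cos y)=\frac{|x|}2-\sum_{k\ge1}\frac{e^{-k|x|}}k\cos ky. \tag{1.1}$$

This is the equation of [1] with time rescaled by $2\pi$.

We use the following facts from [1, Theorem 2.1, Proposition 2.1, Appendix A]. Bounded, compactly supported data have a unique global solution. It is transported by a measure-preserving flow with bounded velocity, and it conserves $\int\omega$, $\int x\omega$ and

$$\mathcal E(\omega)=\tfrac12\int\omega\,G*\omega .$$

"Solution" always means such a solution.

The strip $\chi_L=\mathbf 1_{\{|x|<L\}}$ is stationary, and $\mathcal E(\chi_L)=2L^3/3$. Put

$$\mathcal A_L=\Big\{0\le\omega\le1:\ \int\omega=2L,\ \int|x|\omega<\infty\Big\},$$

$$\mathcal D(\omega)=\mathcal E(\omega)-\mathcal E(\chi_L),\qquad W(\omega)=\int\big||x|-L\big|\,|\omega-\chi_L| .$$

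A *centering point* of $\omega\in\mathcal A_L$ is a number $x_c$ with $\int_{x>x_c}\omega=L$. We call $\omega$ *centered* if $0$ is a centering point. We write $W^c(\omega)=W(\omega(\cdot+x_c,\cdot))$. Our estimates hold for every choice of $x_c$.

### 1.2. Previous results

**Theorem (Beichman–Denisov [1]).** *There is an absolute constant $L_0>2$ with the following property. Let $L>L_0$ and $\epsilon<1$. Let $\omega(0)\in\mathcal A_L$ be the centered indicator of a compact set, with $|\mathcal D(\omega(0))|\lesssim L\epsilon^2$. Then $W^c(\omega(t))\lesssim\epsilon^2$ and $|x_c(t)|\lesssim\epsilon^2/L$ for all $t>0$.*

The constant $L_0$ is not specified. To my knowledge, this is still the best nonlinear stability result for $\chi_L$ on $S$.

Choi, Jeong and Lim [3] proved stability of monotone nonnegative vorticities on the half cylinder. There the conserved moment $\int x\omega$ is coercive, which is not the case on $S$. Other later work on $S$ concerns the growth of the support [2, 4] and von Kármán streets [9].

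The linear theory is Rayleigh's [14]. Set

$$\lambda_k=L-\frac{1+e^{-2kL}}{2k}\quad(k\ge1),$$

and let $L_c=0.6392\ldots$ be the zero of $\lambda_1$. There is an exponentially growing mode exactly when $L<L_c$. See [12] for a recent account with simulations. Steady wavy layers and rows of patches were computed numerically in [13, 15].

### 1.3. New results

**Theorem 1 (the strip is stable if and only if $L>L_c$).**

**(a)** *Let $L_0>L_c$. There are $\delta,C>0$, depending only on $L_0$, with the following property. If $L\ge L_0$, $\omega(0)\in\mathcal A_L$ and $W(\omega(0))\le\delta$, then for all $t\ge0$*

$$W^c(\omega(t))\le \frac CL\,\mathcal D(\omega(0)),\qquad |x_c(t)-x_c(0)|\le \frac C{L^2}\,\mathcal D(\omega(0)), \tag{1.2}$$

*and $W(\omega(t))\le C\,W(\omega(0))$.*

**(b)** *Let $L>L_c$. There are $\delta,C>0$, depending on $L$, with the following property. If $\omega(0)\ge0$, with no restriction on its mass or maximum, and*

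$$\varepsilon:=\|(1+|x|)(\omega(0)-\chi_L)\|_1+\|\omega(0)-\chi_L\|_2\le\delta,$$

*then for all $t\ge 0$*

$$\|(1+|x|)(\omega(t)-\chi_L)\|_1+\|\omega(t)-\chi_L\|_2^2\le C\sqrt\varepsilon .$$

**(c)** *Let $0<L\le L_c$. There are $\sigma>0$ and trigonometric polynomials $f_n\to L$ in $C^\infty(\mathbb T)$, with mean $L$, such that the solution starting from $\mathbf 1_{\{|x|<f_n(y)\}}$ is at some time at $L^1$ distance at least $\sigma$ from every function of $x$ alone.*

The hypothesis in [1] is closeness of energies rather than of vorticities. That formulation has a different threshold.

**Theorem 2 (the exact range of the Beichman–Denisov theorem).** *There is $L_*\in(0.7,0.9)$ with the following properties.*

**(a)** *Let $L\ge L_0>L_*$. Then $\mathcal D(\omega)\ge cL\,W^c(\omega)$ for all $\omega\in\mathcal A_L$, and (1.2) holds for every solution in $\mathcal A_L$, with no smallness assumption. The constants depend only on $L_0$.*

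**(b)** *For $L<L_*$, the strip does not minimize $\mathcal E$ on $\mathcal A_L$. For $L=L_*$ it does, but there is a minimizer that is not a translate of it.*

**(c)** *For each $L\le L_*$, there are centered indicators of compact sets $\omega_n\in\mathcal A_L$ with $\mathcal D(\omega_n)\to0$ and $\inf_nW(\omega_n)>0$. The conclusion of the Beichman–Denisov theorem fails for this $L$, whatever the constants.*

Thus the theorem of [1] holds with $L_0=0.9$. For $L_c<L<L_*$, the strip is stable without being a global energy minimizer.

The last theorem describes the transition at $L_c$. For $L>L_c/2$ we have $\lambda_2(L)=\lambda_1(2L)/2>0$. Define

$$q=e^{-2L},\qquad p=\frac{(1+q)^2}8,\qquad \gamma=p+\frac{2p^2}{\lambda_2}>0,$$

$$f_a(y)=L+a\cos y-\frac p{\lambda_2}a^2\cos2y,\qquad \omega_a=\mathbf 1_{\{|x|<f_a(y)\}} . \tag{1.3}$$

**Theorem 3.** *Let $\omega(t)$ be the solution starting from $\omega_{a_0}$, where $a_0>0$, and let $a(t)=\int\omega(t)\cos y$, so that $a(0)=a_0$.*

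**(a)** *Fix $L\in(L_c/2,L_c]$. There is $\sigma>0$ such that, for all small $a_0$, the first time $T$ with $a(T)=\sigma$ satisfies*

$$T\asymp\log(1/a_0)\ \text{ if }L<L_c,\qquad T\asymp1/a_0\ \text{ if }L=L_c .$$

**(b)** *There are absolute constants $M,\sigma>0$ such that the following holds when $L-L_c>0$ is small. Put $a_*=\sqrt{\lambda_1/\gamma}$, which is of order $\sqrt{L-L_c}$.*

- *If $a_0\le a_*-Ma_*^2$, then $\|\omega(t)-\chi_L\|_1\le Ma_*$ for all $t\ge0$.*
- *If $a_*+Ma_*^2\le a_0<\sigma$, then $a(t)$ reaches $\sigma$ in finite time.*

We do not treat sign-changing vorticity. The number $L_*$ is characterized variationally in Section 5, but we only bound its numerical value.

**Method.** Expanding the energy about a patch goes back to Wan–Pulvirenti [17] and Tang [16]. Separating the $y$-average from the other modes is the idea of [1]. We expand about the family $\omega_a$, which gives one coercivity estimate valid on both sides of $L_c$.

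Instability then follows from a virial functional in the spirit of Grillakis–Shatah–Strauss [7], and of its degenerate versions for solitary waves [5, 11]. The known nonlinear instability of elongated Kirchhoff ellipses [8] starts from a growing mode. Our argument needs neither a growing mode nor regularity of the evolving boundary.

## 2. Preliminaries

For a band $\chi=\mathbf 1_{\{f^-(y)<x<f^+(y)\}}$, put

$$d_\chi=\min_\pm|x-f^\pm(y)|,\qquad W_\chi(\omega)=\int d_\chi|\omega-\chi| .$$

Thus $W=W_{\chi_L}$. We abbreviate $W_a=W_{\omega_a}$.

**Lemma 2.1.** *Let $0\le\omega\le1$. Then*

$$\|\omega-\chi\|_1^2\le\Big\langle\Big(\int_{\mathbb R}|\omega-\chi|\,dx\Big)^2\Big\rangle\le8W_\chi(\omega). \tag{2.1}$$

*If the boundary graphs of two bands $\chi,\tilde\chi$ differ by at most $s$, then*

$$\sqrt{W_{\tilde\chi}(\omega)}\le\sqrt{W_\chi(\omega)}+\sqrt2\,s. \tag{2.2}$$

*Proof.* For fixed $y$, the set $\{d_\chi<\tau\}$ has length at most $4\tau$. If $n=\int|\omega-\chi|\,dx$, then

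$$\int d_\chi|\omega-\chi|\,dx\ge\int_0^{n/4}(n-4\tau)\,d\tau=n^2/8 .$$

This gives (2.1). For (2.2), use

$$W_{\tilde\chi}\le\int(d_\chi+s)|\omega-\chi|+\int d_{\tilde\chi}|\chi-\tilde\chi|\le W_\chi+s\sqrt{8W_\chi}+2s^2.\qquad\square$$

Let $g_k(x)=\langle ge^{-iky}\rangle$ and $\hat g(\xi,k)=\int ge^{-i\xi x-iky}$. By (1.1),

$$\mathcal E(g)=\frac14\iint|x-x'|g_0(x)g_0(x')\,dx\,dx'-N(g),$$

where

$$N(g)=\sum_{k\ne0}\frac1{4|k|}\iint e^{-|k||x-x'|}g_k(x)\overline{g_k(x')}\,dx\,dx'=\frac1{4\pi}\sum_{k\ne0}\int\frac{|\hat g(\xi,k)|^2}{\xi^2+k^2}\,d\xi. \tag{2.3}$$

The functional $\sqrt N$ is a seminorm. It is also defined on bounded densities carried by circles $\{x=\text{const}\}$. Plancherel's theorem and the fact that $G-|x|/2\in L^2(S)$ give

$$N(g)\le\tfrac12\|g\|_2^2,\qquad N(\partial_xg)\le\tfrac12\|g\|_2^2,\qquad N(g)\le C\|g\|_1\|g\|_2. \tag{2.4}$$

For $\omega\in\mathcal A_L$, put

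$$\rho(x)=\langle\omega(x,\cdot)\rangle,\qquad U(x)=-L+\int_{-\infty}^x\rho .$$

Let $U_L(x)=\max(-L,\min(x,L))$ be the function $U$ of the strip.

**Lemma 2.2.** *For $\omega\in\mathcal A_L$ we have $\mathcal D=P-N$, where*

$$P(\omega)=\frac12\int_{\mathbb R}(U_L^2-U^2)\,dx=\frac12\int_{\mathbb R}(L^2-U^2)(1-\rho)\,dx .$$

*The functional $P$ is translation invariant. With $\bar x=\frac1{2L}\int x\omega$,*

$$\frac L4W^c\le P\le L\min(W,W^c),\qquad |\bar x-x_c|\le\frac{W^c}{2L}. \tag{2.5}$$

*In particular, $P$ vanishes only on translates of $\chi_L$.*

*Proof.* We have $\frac14\iint|x-x'|\rho(x)\rho(x')=\frac12\int(L+U)(L-U)$. Also

$$\tfrac12\int(L^2-U_L^2)=\tfrac12\int(L^2-U^2)\rho=2L^3/3 .$$

These give both formulas for $P$. The second shows translation invariance.

Let $\Psi'=U_L$ and $\Psi(\pm L)=0$, so that $|\Psi|\le L\,||x|-L|$. Then

$$P\le\int U_L(U_L-U)=\int\Psi\,(\rho-\chi_L)\le LW .$$

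By translation invariance, also $P\le LW^c$.

Now let $\omega$ be centered. On $x>0$ we have $U\ge0$ and $v:=U_L-U\ge0$. The function $v$ is nondecreasing on $[0,L]$, and $\int_0^\infty v$ is the contribution of $\{x>0\}$ to $W$. Hence

$$\frac12\int_0^\infty(U_L^2-U^2)\ge\frac12\int_0^\infty U_Lv\ge\frac L4\int_0^\infty v .$$

The half-line $x<0$ is symmetric. Finally,

$$\Big|\int x\omega\Big|=\Big|\int(x-L\operatorname{sgn}x)(\omega-\chi_L)\Big|\le W.\qquad\square$$

If $\omega(t)\in\mathcal A_L$ is compactly supported and transported by an Euler flow, then $U(t,x)$, $P(\omega(t))$ and $W(\omega(t))=\int(|x|-L)(\omega(t)-\chi_L)$ are continuous in $t$.

## 3. The wavy strips

In Sections 3, 4 and 7, $L$ lies in a compact interval $I\subset(L_c/2,\infty)$. Constants and the meaning of "small" depend only on $I$.

For small $a$, the patch $\omega_a$ is centered, lies in $\mathcal A_L$, and has $\int\omega_ae^{\pm iy}=a$. Put

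$$\psi_a=G*\omega_a,\qquad R_a(y)=\psi_a(f_a(y),y),\qquad e(a)=\mathcal D(\omega_a).$$

Since $\psi_a$ is even in $x$,

$$e'(a)=2\langle R_a\,\partial_af_a\rangle. \tag{3.1}$$

**Lemma 3.1.** *For small $a$, uniformly in $y$,*

$$R_a-\langle R_a\rangle=\lambda_1a\cos y+O(|a|^3),\qquad \partial_aR_a-\langle\partial_aR_a\rangle=\lambda_1\cos y+O(a^2). \tag{3.2}$$

*The function $e$ is even, $e(0)=0$, and*

$$e'(a)=\lambda_1a-\gamma a^3+O(|a|^5). \tag{3.3}$$

*Proof.* Write $\eta=f_a-L=a\cos y+b\cos2y$, with $b=-pa^2/\lambda_2$. Put $s=y-y'$ and $d=\eta(y)-\eta(y')$. Then

$$R_a(y)=\Big\langle\int_0^{2L+\eta(y)+\eta(y')}G(x,s)\,dx-\int_0^dG(x,s)\,dx\Big\rangle' .$$

In the first integral use the series (1.1). In the second use

$$G(x,s)=G(0,s)+\tfrac12\log\Big(1+\frac{\sinh^2(x/2)}{\sin^2(s/2)}\Big).$$

With $m_k=\langle e^{-k\eta}\cos ky\rangle$, this gives

$$R_a=L^2+\frac{\langle\eta^2\rangle}4+L\eta+\frac{\eta^2}4+\sum_{k\ge1}\frac{q^km_k}{k^2}e^{-k\eta}\cos ky-\frac a2\cos y-\frac b4\cos2y-H, \tag{3.4}$$

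where

$$H(y)=\Big\langle\frac d2\int_0^1\log\Big(1+\frac{\sinh^2(\tau d/2)}{\sin^2(s/2)}\Big)d\tau\Big\rangle' .$$

For small complex $a$ we have $|\eta|\le L/2$ and $|d|\le C|a||\sin(s/2)|$. Hence (3.4) is holomorphic and bounded in a disc about $a=0$, uniformly in $y$. Its Taylor expansion may therefore be differentiated in $a$. Moreover,

$$H=\frac{a^3}{24}\Big\langle\frac{(\cos y-\cos y')^3}{\sin^2(s/2)}\Big\rangle'+O(a^4),$$

$$m_1=-\frac a2+\frac{ab}4-\frac{a^3}{16}+O(a^4),\qquad m_2=\frac{a^2}2-b+O(|a|^3).$$

In general $m_k$ vanishes to order at least $k$, because the coefficient of $a^j$ in $e^{-k\eta}$ is a trigonometric polynomial of degree at most $j$.

Up to a function of $a$ alone and an error $O(|a|^3)$, the right side of (3.4) equals

$$\lambda_1a\cos y+\Big[Lb+\frac{a^2}8+\frac{qa^2}4+\frac{q^2}4\Big(\frac{a^2}2-b\Big)-\frac b4\Big]\cos2y .$$

The bracket is $\lambda_2b+pa^2=0$. This proves (3.2).

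By (3.1) and (3.2), $e'(a)=2\langle R_a\cos y\rangle+O(a^4)$. We compute

$$2\langle e^{-\eta}\cos^2y\rangle=1-\frac b2+\frac{3a^2}8+O(|a|^3),\qquad 2\langle e^{-2\eta}\cos2y\cos y\rangle=-a+O(a^2).$$

The terms with $k\ge3$ contribute $O(a^4)$. The function

$$\frac{(\cos y-\cos y')^4}{\sin^2(s/2)}=2\big(1-\cos(y+y')\big)^2\big(1-\cos(y-y')\big)$$

has mean $3$ on $\mathbb T^2$. Symmetrizing in $y,y'$ therefore gives $2\langle H\cos y\rangle=a^3/8+O(a^4)$. Altogether,

$$\begin{aligned}e'(a)&=La+\frac{ab}4+q\Big(-\frac a2+\frac{ab}2-\frac{a^3}4\Big)+q^2\Big(\frac{ab}4-\frac{a^3}8\Big)-\frac a2-\frac{a^3}8+O(a^4)\\&=\lambda_1a+2pab-pa^3+O(a^4)=\lambda_1a-\gamma a^3+O(a^4).\end{aligned}$$

Since $f_{-a}(y)=f_a(y+\pi)$, the analytic function $e$ is even. The error is therefore $O(|a|^5)$. $\square$

**Lemma 3.2.** *For small $a$, the function $\psi_a(x,y)$ is $C^1$ in $(a,x,y)$. Its three first derivatives are Lipschitz in $x$, uniformly in $a$ and $y$. Also $\|\nabla\psi_a-(U_L,0)\|_\infty\le C|a|^{1/2}$.*

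*Proof.* The last claim follows from $|\nabla G(z)|\le C(1+|z|^{-1})$, $|\omega_a-\chi_L|\le1$ and $\|\omega_a-\chi_L\|_1\le C|a|$.

Let $\mathcal S_\pm g(x,y)=\langle G(x\mp f_a(y'),y-y')g(y')\rangle'$. Then

$$\partial_x\psi_a=(\mathcal S_--\mathcal S_+)1,\qquad \partial_y\psi_a=(\mathcal S_++\mathcal S_-)\partial_yf_a,\qquad \partial_a\psi_a=(\mathcal S_++\mathcal S_-)\partial_af_a .$$

These functions are jointly continuous, since the singularity is at worst logarithmic in $y-y'$. It suffices to bound $\partial_x\mathcal S_+g$ for $x\ne f_a(y)$ and $g$ bounded in $C^1$; the case of $\mathcal S_-$ is symmetric.

Put $\zeta=x-f_a(y')+i(y-y')$ and $\tilde g(y')=g(y')/\partial_{y'}\zeta$. The function $\tilde g$ is uniformly Lipschitz, and

$$\partial_x\mathcal S_+g=\tfrac12\operatorname{Re}\big\langle\coth(\zeta/2)\,\partial_{y'}\zeta\;\tilde g(y')\big\rangle' .$$

Since $|\coth(\zeta/2)|\le|\sin((y-y')/2)|^{-1}$, replacing $\tilde g(y')$ by $\tilde g(y)$ causes a bounded error. The $x$-derivative of $\langle\coth(\zeta/2)\partial_{y'}\zeta\rangle'$ is $\langle\partial_{y'}\coth(\zeta/2)\rangle'=0$. So this mean is constant on each side of $x=f_a(y)$. Letting $x\to\pm\infty$ shows that it has modulus $1$. $\square$

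## 4. Coercivity about the wavy strips

**Proposition 4.1.** *There are $\delta,c,C>0$ with the following property. Let $\omega\in\mathcal A_L$ be centered, with $W(\omega)\le\delta$ and $\int\omega\sin y=0$. Put $a=\int\omega\cos y$. Then*

$$\mathcal D(\omega)\ge e(a)+c\,W_a(\omega)-Ca^6. \tag{4.1}$$

*Proof.* Put $h=\omega-\omega_a$ and $w=W_a(\omega)$. Then $|h|\le1$, $h$ has the sign of $|x|-f_a(y)$, and

$$\int_{x>0}h=\int_{x<0}h=\int he^{\pm iy}=0. \tag{4.2}$$

Let $0<r\le\min(1,L/5)$, to be fixed at the end. The constants $C$ below do not depend on $r$. By Lemma 2.1, $|a|\le\sqrt{8\delta}$ and $w\le C\delta$. Taking $\delta$ small in terms of $r$, we may assume

$$\|f_a-L\|_\infty\le r/2,\qquad\|\partial_x\psi_a-U_L\|_\infty\le r,\qquad w\le r^5 .$$

Split $h=h_{\rm n}+h_{\rm f}$, where $h_{\rm n}$ is the restriction of $h$ to the near region $\{||x|-L|\le r\}$. Split $w=w_{\rm n}+w_{\rm f}$ in the same way. Then $\|h\|_1\le\sqrt{8w}$ and $\|h_{\rm f}\|_1\le2w/r$.

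With $V(x)=\int_{-\infty}^x\langle h\rangle\,dx'$, we have the exact identity

$$\mathcal D(\omega)-e(a)=\int\psi_ah-\frac12\int_{\mathbb R}V^2\,dx-N(h). \tag{4.3}$$

*The linear term.* The difference $\psi_a(x,y)-R_a(y)$ equals $|x|-f_a(y)$ times the average of $\partial_x\psi_a(\cdot,y)$ between $f_a(y)$ and $|x|$. In the near region this average is at least $L-2r$. Everywhere it is at least $\frac12(L-r/2)-r\ge L/4$, because $U_L$ is concave and nonnegative on $[0,\infty)$.

By (3.2) and (4.2), $|\int R_ah|\le C|a|^3\sqrt w$. Hence

$$\int\psi_ah\ge(L-2r)w_{\rm n}+\frac L4w_{\rm f}-C|a|^3\sqrt w. \tag{4.4}$$

*The mean term.* Since $V(0)=V(\pm\infty)=0$,

$$\int|V|\le\int\big||x|-L\big||h|\le w+r\|h\|_1 .$$

Also $\|V\|_\infty\le\|h\|_1$. Therefore

$$\int V^2\le Crw. \tag{4.5}$$

*The oscillating term.* By (2.4), $N(h_{\rm f})\le C(w/r)^{3/2}\le Crw$. Define

$$\eta^\pm(y)=\int_{|x\mp L|\le r}h\,dx,\qquad \nu=\eta^+(y)\,\delta_L(x)+\eta^-(y)\,\delta_{-L}(x).$$

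Then $h_{\rm n}-\nu=\partial_xQ$, where $Q$ is supported in the near region and $|Q(x,y)|\le\int|h(x',y)|\,dx'$. By (2.4) and (2.1), $N(h_{\rm n}-\nu)\le16rw$.

Formula (2.3) gives

$$N(\nu)=\sum_{k\ne0}\frac{(1+q^{|k|})|\eta^+_k+\eta^-_k|^2+(1-q^{|k|})|\eta^+_k-\eta^-_k|^2}{8|k|}.$$

For $k=\pm1$, (4.2) gives $|\eta_k^++\eta_k^-|^2\le\|h_{\rm f}\|_1^2\le Crw$. Put

$$\beta=\max\Big(\frac{1-q}2,\frac{1+q^2}4\Big).$$

We have $\beta<L$, because $1-e^{-2L}<2L$ and $\lambda_2>0$. All the remaining coefficients in $N(\nu)$ are at most $\beta/4$, so

$$N(\nu)\le\frac\beta2\big\langle(\eta^+)^2+(\eta^-)^2\big\rangle+Crw .$$

Fix $y$. Let $n_1$ and $n_2$ be the integrals of $|h|$ over $[f_a(y),L+r]$ and $[L-r,f_a(y)]$. The sign of $h$ gives $\eta^+=n_1-n_2$. Since $|h|\le1$,

$$\int_{L-r}^{L+r}|x-f_a(y)||h|\,dx\ge\frac{n_1^2+n_2^2}2\ge\frac{(\eta^+)^2}2 .$$

The same holds for $\eta^-$. Thus $N(\nu)\le\beta w_{\rm n}+Crw$. The triangle inequality for $\sqrt N$ now gives

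$$N(h)\le\beta w_{\rm n}+C\sqrt r\,w. \tag{4.6}$$

*Conclusion.* Inserting (4.4)–(4.6) into (4.3), we obtain

$$\mathcal D(\omega)-e(a)\ge\big(\min(L-\beta,L/4)-C\sqrt r\big)w-C|a|^3\sqrt w .$$

Fix $r$ small and apply Young's inequality. $\square$

**Corollary 4.2.** *If $I\subset(L_c,\infty)$, there are $\delta_1,c>0$ such that $\mathcal D(\omega)\ge cP(\omega)$ whenever $L\in I$, $\omega\in\mathcal A_L$ and $P(\omega)\le\delta_1$.*

*Proof.* Translate $\omega$ in $x$ and $y$ so that it is centered and $\int\omega\sin y=0$. By (2.5), $W(\omega)$ is small, and hence so is $a$. Since $\lambda_1>0$ on $I$, (3.3) and (4.1) give $\mathcal D\ge c(a^2+W_a)$. By (2.5) and (2.2), $P\le LW\le C(a^2+W_a)$. $\square$

## 5. The energy threshold

Define

$$\theta(L)=\sup\{N(\omega)/P(\omega):\ \omega\in\mathcal A_L,\ P(\omega)>0\}.$$

The strip minimizes $\mathcal E$ on $\mathcal A_L$ exactly when $\theta(L)\le1$.

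**Lemma 5.1.** *We have $\theta(L)\le1$ for all $L$ near $0.9$.*

*Proof.* We show that $\mathcal D\ge0$ on $\mathcal A_L$. For $s\ne0$, the function $G(\cdot,s)$ is bounded below, even, and increasing in $|x|$. Apply Riesz's rearrangement inequality on $\mathbb R$ [10, Chapter 3] to the kernel $(n-G(\cdot,s))_+$, and let $n\to\infty$. This shows that symmetric decreasing rearrangement of each slice $\omega(\cdot,y)$ does not increase $\mathcal E$. We may therefore assume that $\omega$ is even in $x$ and that $\rho$ is nonincreasing on $[0,\infty)$.

Replace $\xi^2+k^2$ by $\xi^2+1$ in (2.3). Using $\langle\omega(x,\cdot)\omega(x',\cdot)\rangle\le\rho(x')$ for $0<x<x'$, we get

$$\begin{aligned}N&\le\frac14\iint e^{-|x-x'|}\big[\langle\omega(x,\cdot)\omega(x',\cdot)\rangle-\rho(x)\rho(x')\big]\,dx\,dx'\\&\le\int_0^\infty(1+e^{-2x})(1-\rho(x))\int_x^\infty e^{-(x'-x)}\rho(x')\,dx'\,dx .\end{aligned}$$

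Since $\rho\le1$ and $\int_x^\infty\rho=L-U(x)$, the inner integral is at most $1-e^{-(L-U(x))}$. Also $x\ge U(x)$. Lemma 2.2 gives

$$\mathcal D\ge\int_0^\infty g(U)(1-\rho)\,dx,\qquad g(u)=L^2-u^2-(1+e^{-2u})(1-e^{u-L}).$$

Let $\phi(s)=\int_0^1e^{-s\tau}d\tau$. For $s\ge0$ we have $\phi>0$ and $\phi'\ge-\frac12$. Hence

$$\frac{g(u)}{L-u}=L+u-(1+e^{-2u})\phi(L-u)$$

is increasing on $[0,L)$. Its limit at $L$ is $2\lambda_1>0$. So there is $u_0\in[0,L)$ with $g\le0$ on $(0,u_0)$ and $g\ge0$ on $(u_0,L)$.

Choose $x_0\ge0$ with $U(x_0)=u_0$, and put $\rho_0=\rho(x_0+)\in(0,1]$. Since $\rho$ is nonincreasing, $g(U)(1-\rho/\rho_0)\ge0$ almost everywhere on $x>0$. Therefore

$$\mathcal D\ge\Big(\frac1{\rho_0}-1\Big)\int_0^\infty g(U)\rho\,dx=\Big(\frac1{\rho_0}-1\Big)\int_0^Lg(u)\,du .$$

Finally,

$$\int_0^Lg=\frac23L^3-L+\frac{1-e^{-2L}}2 .$$

At $L=0.9$ this exceeds $0.486-0.9+\frac5{12}>0$, because $e^{1.8}>6$. It remains positive for nearby $L$. $\square$

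**Lemma 5.2.** *We have $\theta(0.7)>1$.*

*Proof.* Let $L=0.7$ and use the complex coordinate $\zeta=y+ix$. Let $E$ be the image of the unit disc under $v\mapsto Av+B\bar v$, with $A=53/30$ and $B=17/30$. This ellipse has semi-axes $7/3<\pi$ and $6/5$, so it embeds in $S$ and $\mathbf 1_E\in\mathcal A_L$.

Let $Z$ be the difference of two independent uniform points of the unit disc, and put $\zeta=AZ+B\bar Z$. Then $\mathcal E(\mathbf 1_E)=L^2\,\mathbb E[2G(\zeta)]$. Since $|\zeta|\le14/3<2\pi$, the product formula for the sine gives

$$2G=2\log|2\sin(\zeta/2)|=2\log|\zeta|-\operatorname{Re}\Big(\frac{\zeta^2}{12}+\frac{\zeta^4}{1440}+\cdots\Big),$$

where all coefficients of the even power series in parentheses are positive.

The law of $Z$ is rotation invariant, with $\mathbb E\log|Z|=-\frac14$, $\mathbb E|Z|^2=1$ and $\mathbb E|Z|^4=\frac53$. Hence

$$\mathbb E\log|\zeta|=\log A-\tfrac14,\qquad \mathbb E\zeta^{2n}=\binom{2n}n(AB)^n\,\mathbb E|Z|^{2n}>0 .$$

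Since $AB=901/900>1$ and $\log A<0.57$,

$$\mathbb E[2G]<1.14-\frac12-\frac16-\frac1{144}<0.4664<\frac7{15}=\frac{2L}3 .$$

Thus $\mathcal E(\mathbf 1_E)<\mathcal E(\chi_L)$. $\square$

### Proof of Theorem 2

*Scaling.* For $s>0$, the map $\omega\mapsto\omega^s(x,y)=\omega(x/s,y)$ is a bijection from $\mathcal A_L$ to $\mathcal A_{sL}$. It multiplies $P$ by $s^3$, and

$$\frac{N(\omega^s)}{P(\omega^s)}=\frac1{4\pi P(\omega)}\sum_{k\ne0}\int\frac{|\hat\omega(\xi,k)|^2}{\xi^2+s^2k^2}\,d\xi. \tag{5.1}$$

So $s^{-2}\theta(L)\le\theta(sL)\le\theta(L)$ for $s\ge1$. With Lemma 5.1, this shows that $\theta$ is finite, continuous and nonincreasing. Define

$$L_*=\min\{L:\theta(L)\le1\}.$$

Then $\theta(L_*)=1$, and $L_c<0.7<L_*<0.9$ by Lemmas 5.1 and 5.2.

*Weak continuity of $N$.* Suppose that $\omega_n\in\mathcal A_L$ converge weak-$*$ in $L^\infty$ to $\omega$, with $\int|x|\omega_n$ bounded. By tightness, $\omega\in\mathcal A_L$, and $U_n\to U$ and $\hat\omega_n\to\hat\omega$ pointwise and boundedly. The frequencies $\xi^2+k^2>R^2$ contribute at most $L/R^2$ to (2.3). Hence $N(\omega_n)\to N(\omega)$.

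*Attainment.* We claim that the supremum defining $\theta(L)$ is attained if $L>L_c$ and $\theta(L)=1$.

Take a centered maximizing sequence $\omega_n$. By (2.4), $N(\omega_n)\le L$, so $P(\omega_n)$ is bounded. By (2.5), so is $\int|x|\omega_n$. Corollary 4.2 forces $P(\omega_n)>\delta_1$ for large $n$. Pass to a subsequence with weak-$*$ limit $\omega$. Then

$$N(\omega)=\lim N(\omega_n)=\lim P(\omega_n)\ge\delta_1 .$$

So $\omega$ is not a strip, and $P(\omega)>0$. Fatou's lemma, applied to $L^2-U_n^2$, gives $P(\omega)\le N(\omega)$. This proves the claim.

*Part (b).* This follows from the claim at $L=L_*$ and from the definition of $L_*$.

*Part (a).* Suppose that $\theta(L)=1$ for some $L>L_*$. Apply (5.1) to a maximizer, with $s=L_*/L<1$. The quotient strictly increases, giving $\theta(L_*)>1$, a contradiction.

Hence $\theta(L_0)<1$ for every $L_0>L_*$. For all $L\ge L_0$,

$$\mathcal D\ge(1-\theta(L_0))\,P\quad\text{on }\mathcal A_L .$$

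Now (2.5) gives $\mathcal D\ge cLW^c$. Since $\mathcal D$ and $\bar x$ are conserved, (2.5) also gives (1.2).

*Part (c).* For $L\le L_*$, there is $\omega\in\mathcal A_L$ with $N(\omega)\ge P(\omega)>0$. The function

$$\tilde\omega=\rho+\sqrt{P(\omega)/N(\omega)}\,(\omega-\rho)$$

lies in $\mathcal A_L$, with $P(\tilde\omega)=P(\omega)>0$ and $\mathcal D(\tilde\omega)=0$.

Cut $[-n,n]\times\mathbb T$ into a rectangular grid of mesh at most $1/n$. In each cell, replace $\tilde\omega$ by the indicator of a closed subrectangle of the same mass. Replace each of the two tails by a closed band of the same mass adjacent to $\{x=\pm n\}$.

This gives indicators of compact sets $\omega_n\in\mathcal A_L$. They converge weak-$*$ to $\tilde\omega$, have bounded first moments, and satisfy $\|U_n-U\|_{L^1(\mathbb R)}\to0$. So $P(\omega_n)\to P(\tilde\omega)>0$ and $\mathcal D(\omega_n)\to0$.

Center them by translation. By (2.5), $W(\omega_n)\ge P(\omega_n)/L$ is bounded below for large $n$. Since $P$ is continuous in time, a lower bound on $W^c$ independent of $n$ persists for small $t>0$. This contradicts the conclusion of the Beichman–Denisov theorem. $\square$

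## 6. Stability

**Proof of Theorem 1(a).** For $L\ge L_0+1$, (1.2) follows from Theorem 2(a).

For $L\in[L_0,L_0+1]$, use Corollary 4.2 with $c\le1$, and take $\delta\le1$ with $(L_0+1)\delta<c\delta_1$. By (2.5),

$$\mathcal D(\omega(0))\le P(\omega(0))\le LW(\omega(0))<c\delta_1 .$$

As long as $P(\omega(t))\le\delta_1$, we have $P(\omega(t))\le\mathcal D(\omega(0))/c<\delta_1$. By continuity this holds for all $t$. Then (2.5) and conservation of $\bar x$ give (1.2).

In both cases, put $w=W(\omega(0))\le1$. Since $\mathcal D\le Lw$, we have $W^c(\omega(t))\le Cw$. By (2.1),

$$2L|\bar x|=\Big|\int x(\omega(0)-\chi_L)\Big|\le w+L\sqrt{8w}.$$

So $|x_c(t)|\le C\sqrt w$ by (2.5). Finally, (2.2) gives $W(\omega(t))\le Cw$. $\square$

**Proof of Theorem 1(b).** Write $\omega=\omega^\flat+\omega^\sharp$, with $\omega^\flat=\min(\omega,1)$. Both parts are transported by the flow. Hence $\|\omega^\sharp(t)\|_1+\|\omega^\sharp(t)\|_2\le\varepsilon$, and $\omega^\flat(t)\in\mathcal A_{L'}$ for a fixed $L'$ with $|L'-L|\le\varepsilon$. Below, $\mathcal D$ and $P$ refer to $L'$. By (2.5), $P(\omega^\flat(0))\le C\varepsilon$.

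Since $G-|x|/2\in L^2$, the quadratic form $\mathcal E$ is bounded for the norm defining $\varepsilon$. Thus

$$\mathcal E(\omega(t))=\mathcal E(\omega(0))\le\mathcal E(\chi_{L'})+C\varepsilon .$$

Let $X(t)=\frac1{2L'}\int x\omega^\flat(t)$. In the identity

$$\mathcal E(\omega)=\mathcal E(\omega^\flat)+\int\omega^\sharp\,G*(\omega^\flat+\tfrac12\omega^\sharp),$$

the kernel $G-|x|/2$ contributes $O(\varepsilon)$ to the last integral. By Jensen's inequality, the kernel $|x|/2$ contributes at least $L'\int|x-X|\omega^\sharp$. Therefore

$$\mathcal D(\omega^\flat(t))+L'\int|x-X(t)|\,\omega^\sharp(t)\le C\varepsilon .$$

The continuity argument of part (a) now gives $cP(\omega^\flat(t))\le\mathcal D(\omega^\flat(t))\le C\varepsilon$ for all $t$. In particular $\int|x-X|\omega^\sharp\le C\varepsilon$. Conservation of $\int x\omega$ gives

$$X\int\omega=\int x\omega-\int(x-X)\omega^\sharp=O(\varepsilon).$$

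So $X=O(\varepsilon)$ and $\int|x|\omega^\sharp\le C\varepsilon$.

By (2.5), the centering points of $\omega^\flat$ are $O(\varepsilon)$. By (2.5) and (2.2), $W_{\chi_L}(\omega^\flat)\le C\varepsilon$. The conclusion follows from (2.1) and $|\omega^\flat-\chi_L|\le1$. $\square$

## 7. Instability

Let $\omega(t)$ start from $\omega_{a_0}$, with $0<a_0<\sigma$ and $\sigma$ small. By uniqueness, $\omega(t,-z)=\omega(t,z)$. So $\omega(t)$ is centered and $\int\omega(t)\sin y=0$. Put

$$a(t)=\int\omega(t)\cos y,\qquad h=\omega(t)-\omega_{a(t)},\qquad w(t)=W_{a(t)}(\omega(t)).$$

Let $T\le\infty$ be the first time at which $|a|=\sigma$. We claim that, for $t<T$,

$$0\le c\,w\le e(a_0)-e(a)+Ca^6. \tag{7.1}$$

Proposition 4.1 gives this as long as $W(\omega(t))\le\delta$, which holds initially. In turn, (7.1) and (2.2) give

$$W(\omega(t))\le C(a_0^2+a^2)\le 2C\sigma^2<\delta. \tag{7.2}$$

The claim follows by continuity. The constants do not change if $\sigma$ is decreased.

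### 7.1. A virial identity

Let $\kappa(x)$ be smooth and odd, with $\kappa=1$ for $x\ge L_c/4$. Define

$$\varphi_a(x,y)=\kappa(x)\Big(\sin y-\frac p{\lambda_2}a\sin2y\Big),\qquad J(t)=-\int\omega(t)\,\varphi_{a(t)} .$$

The $y$-derivative of the expression in parentheses is $\partial_af_a$. Since $\{\phi,\varphi_a\}$ is the divergence of $\phi\,(\partial_y\varphi_a,-\partial_x\varphi_a)$, for every $\phi\in C^1(S)$ we have

$$\int\omega_a\{\phi,\varphi_a\}=\big\langle[\phi(f_a(y),y)+\phi(-f_a(y),y)]\,\partial_af_a\big\rangle. \tag{7.3}$$

**Lemma 7.1.** *The functions $a$ and $J$ are locally Lipschitz, and $J(0)=0$. For almost every $t<T$,*

$$|J|+|\dot a|\le C\sqrt w,\qquad |\dot J+e'(a)|\le C(w+a^4). \tag{7.4}$$

*Proof.* For smooth $\varphi$, the equation gives $\frac d{dt}\int\omega\varphi=\int\omega\{G*\omega,\varphi\}$. This proves the Lipschitz property.

Symmetrizing as in Delort [6], we write

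$$\int g\{G*g,\varphi\}=\frac12\iint\nabla^\perp G(z-z')\cdot\big(\nabla\varphi(z)-\nabla\varphi(z')\big)\,g(z)g(z'), \tag{7.5}$$

where $\nabla^\perp=(-\partial_y,\partial_x)$. The kernel is bounded when $\nabla\varphi$ is bounded and Lipschitz. So (7.5) is a bounded quadratic form on $L^1$.

For $\varphi=\cos y$, this form vanishes at $g=\omega_a$, because $\partial_x\psi_a$ is odd in $x$. Hence $|\dot a|\le C\|h\|_1\le C\sqrt w$.

The functions $\varphi_a$ and $\partial_a\varphi_a$ are odd in $x$, so they integrate to zero against $\omega_a$. This gives $J(0)=0$, $|J|\le C\sqrt w$, and $|\dot a\int\omega\,\partial_a\varphi_a|\le Cw$. Consequently

$$-\dot J=\int\omega_a\{\psi_a,\varphi_a\}+\int h\{\psi_a,\varphi_a\}+\int\omega_a\{G*h,\varphi_a\}+\int h\{G*h,\varphi_a\}+O(w).$$

The first term is $e'(a)$, by (7.3) and (3.1). The fourth is $O(\|h\|_1^2)=O(w)$, by (7.5). The third is $\int h\,\partial_a\psi_a$, by (7.3) and the symmetry of $G$. Thus

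$$-\dot J=e'(a)+\int hY_a+O(w),\qquad Y_a=\{\psi_a,\varphi_a\}+\partial_a\psi_a .$$

On both boundary curves $x=\pm f_a(y)$,

$$Y_a=\partial_x\psi_a(f_a(y),y)\,\partial_af_a+(\partial_a\psi_a)(f_a(y),y)=\partial_aR_a(y).$$

By Lemma 3.2, $Y_a$ is uniformly Lipschitz in $x$. Therefore $|\int h(Y_a-\partial_aR_a)|\le Cw$. Finally, (3.2) and (4.2) give

$$\Big|\int h\,\partial_aR_a\Big|\le Ca^2\sqrt w\le C(w+a^4).\qquad\square$$

### 7.2. Escape

Put $\Lambda(a)=\gamma a^2-\lambda_1$, so that $-e'(a)=a\Lambda(a)+O(|a|^5)$.

**Proposition 7.2.** *There are $K\ge1$ and $\sigma>0$ with the following property. Suppose that some $\ell>0$ satisfies*

$$\Lambda(\ell)\ge K\ell^3,\qquad \ell+\ell^2\le a_0<\sigma .$$

*Then $T<\infty$, $a(t)>\ell$ on $[0,T]$, and almost everywhere on $[0,T]$*

$$\dot J\ge\tfrac14a\Lambda(a),\qquad 0\le J\le Ca\sqrt{\Lambda(a)},\qquad|\dot a|\le Ca\sqrt{\Lambda(a)}. \tag{7.6}$$

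*Proof.* We choose $K$ large, and then $\sigma$ small with $3K\sigma\le2\min_I\gamma$. The constants $C$ do not depend on these choices.

The function $\Lambda(s)-Ks^3$ is nondecreasing on $[0,\sigma]$. Together with (3.3), this gives

$$\Lambda(s)\ge Ks^3,\qquad \tfrac12s\Lambda(s)\le-e'(s)\le2s\Lambda(s)\qquad(\ell\le s\le\sigma). \tag{7.7}$$

In particular $e(\ell)-e(a_0)\ge\frac12K\ell^6$. For large $K$, (7.1) then excludes $a(t)=\ell$. So $a(t)>\ell$ for $t<T$.

By (7.7) and the monotonicity of $s\Lambda(s)$ on $[\ell,\sigma]$, we have $e(a_0)-e(a)\le2a^2\Lambda(a)$. Also $a^6\le a^2\Lambda(a)$. Hence (7.1) gives $w\le Ca^2\Lambda(a)$. By (7.4) and (7.7),

$$\dot J\ge\tfrac12a\Lambda(a)-Ca^2\Lambda(a)-Ca^4\ge\Big(\frac12-C\sigma-\frac CK\Big)a\Lambda(a)\ge\tfrac14a\Lambda(a).$$

The other bounds in (7.6) follow from (7.4) and $J(0)=0$.

On $[0,T)$ the function $J$ is bounded, while $\dot J\ge K\ell^4/4$. Thus $T<\infty$. $\square$

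**Proof of Theorem 3(a).** Take $I=\{L\}$. Since $\lambda_1\le0$, Proposition 7.2 applies with $\ell=a_0/2$ for all small $a_0$. In particular $a(t)>a_0/2$ on $[0,T]$, and $a(T)=\sigma$.

If $L<L_c$, then $\Lambda\asymp1$, and (7.6) gives

$$\dot J\ge c(J+a_0),\qquad J\le C,\qquad|\dot a|\le Ca .$$

The first two inequalities give $T\le C\log(1/a_0)$. The third gives $T\ge c\log(\sigma/a_0)$.

If $L=L_c$, then $\Lambda(a)=\gamma a^2$, and (7.6) gives

$$\dot J\ge c(J+a_0^2)^{3/2},\qquad|\dot a|\le Ca^2 .$$

Integrating these yields $c(1/a_0-1/\sigma)\le T\le C/a_0$. $\square$

**Proof of Theorem 3(b).** Take $I=[L_c,1]$. Note that $a_*\to0$ as $L\downarrow L_c$.

If $0<a_0\le a_*-Ma_*^2$, then (3.3) gives

$$e(a_*)-e(a_0)=\frac\gamma4(a_*^2-a_0^2)^2+O(a_*^6)\ge\Big(\frac{\gamma M^2}4-C\Big)a_*^6 .$$

For large $M$, (7.1) excludes $|a(t)|=a_*$. So $|a(t)|<a_*$ for all $t$. Then (7.2) and (2.1) give $\|\omega(t)-\chi_L\|_1\le Ca_*$.

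For the other direction, put $K_1=4K/\min_I\gamma$ and $\ell=a_*+K_1a_*^2$. For $L$ close to $L_c$ we have $\ell\le2a_*$. Hence

$$\Lambda(\ell)\ge2\gamma K_1a_*^3\ge K\ell^3,\qquad \ell+\ell^2\le a_*+(K_1+4)a_*^2 .$$

Proposition 7.2 applies once $M\ge K_1+4$. $\square$

**Proof of Theorem 1(c).** Let $m=\lfloor L_c/L\rfloor\ge1$, so that $mL\in(L_c/2,L_c]$. Let $\omega$ be the solution of Theorem 3(a) for the half-width $mL$, and put

$$\tilde\omega(t,x,y)=\omega(t,mx,my).$$

By (1.1), $G*\tilde\omega=m^{-2}(G*\omega)(mx,my)$. So $\tilde\omega$ is also a solution.

Its initial datum is the patch $\{|x|<m^{-1}f_{a_0}(my)\}$. This profile has mean $L$ and tends to $L$ in $C^\infty$ as $a_0\to0$. For every integrable function $g(x)$,

$$\|\tilde\omega(T)-g\|_1\ge\int\tilde\omega(T)\cos my=\frac\sigma m .$$

The right side does not depend on $a_0$. $\square$
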